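\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ed}[1]{\overset{#1}{-}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\begin{document}
\title{Relative Hyperbolicity of Cyclically Presented Groups with Length Three Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which cyclically presented groups with length three relators are relatively hyperbolic, apart from the Gilbert--Howie groups $H(9,4)$ and $H(9,7)$. Under the usual coprimality hypothesis, all but the infinite Sieradski groups and nine further groups are hyperbolic relative to torus and Klein bottle subgroups. The classification is complete for positive relators and for T(6) cyclic presentations. As a consequence we answer a question of Mohamed and Williams on SQ-universality.
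\end{abstract}

\noindent\textbf{Keywords:} cyclically presented group, relatively hyperbolic group, van Kampen diagram, SQ-universal group.\newline
\noindent\textbf{MSC:} 20F05, 20F06, 20F67.

\section{Introduction}\label{sec:intro}

A group that contains $\Z^2$ is not hyperbolic, but it may be hyperbolic relative to its maximal virtually abelian subgroups of higher rank. If so, those subgroups are the only obstruction, and much of the theory of hyperbolic groups still applies. In this article we decide when this happens for cyclically presented groups whose relators have length three.

Let $w$ be a cyclically reduced word in the free group $F_n$ on $x_0,\ldots,x_{n-1}$. The \emph{cyclic presentation} $P_n(w)$ has these generators, and its relators are the $n$ words obtained by adding a constant (mod~$n$) to the subscripts of $w$. It defines the \emph{cyclically presented group} $G_n(w)$. A word of length three can be normalised to $x_0x_kx_l$ (the positive case) or to $x_0x_mx_k^{-1}$ (the non-positive case). The second case includes the \emph{Gilbert--Howie groups} $H(n,m)=G_n(x_0x_mx_1^{-1})$, the \emph{Sieradski groups} $S(2,n)=H(n,2)$ and the \emph{Fibonacci groups} $F(2,n)=G_n(x_0x_1x_2^{-1})$.

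Chinyere and Williams~\cite{CWT6} classified the hyperbolic groups defined by T(6) cyclic presentations. In~\cite{CWFib} they removed the T(6) hypothesis in the non-positive case, leaving two groups undecided. In the positive case the results of~\cite{EW,MW,CWT6} left only the groups $G_n(x_0x_1x_{n/2-1})$. Chinyere, Edjvet and Williams~\cite{CEW} have since proved that these are hyperbolic exactly when $n\in\{2,4,6,12,18\}$. The combined result is our starting point.

\begin{theorem}[\cite{CWT6,CWFib,CEW}]\label{thm:known}
Let $n\geq 2$.
\begin{itemize}
\item[(a)] Up to isomorphism, the non-hyperbolic groups $G_n(x_0x_kx_l)$ with $(n,k,l)=1$ are $G_n(x_0x_1x_5)$ for $n\in\{7,8,21,24\}$, and $G_n(x_0x_1x_{n/2-1})$ for even $n\geq 8$, $n\neq 12,18$.
\item[(b)] Up to isomorphism, and leaving aside $H(9,4)$ and $H(9,7)$, the non-hyperbolic groups $G_n(x_0x_mx_k^{-1})$ with $(n,m,k)=1$ are $S(2,n)$ for $n\geq 6$, $H(n,n/2+2)$ for even $n\geq 8$, and $F(2,6)$, $H(7,3)$, $H(8,4)$, $H(12,5)$.
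\end{itemize}
\end{theorem}

We call a group \emph{relatively hyperbolic} if it is hyperbolic relative to a finite, possibly empty, collection of proper subgroups. A \emph{flat surface group} is the fundamental group of the torus or of the Klein bottle. We prove the following.

\begin{maintheorem}\label{thm:positive}
Let $n\geq 2$, $0\leq k,l<n$, $(n,k,l)=1$ and $G=G_n(x_0x_kx_l)$.
\begin{itemize}
\item[(a)] If $G$ is isomorphic to $G_7(x_0x_1x_5)$, $G_8(x_0x_1x_5)$ or $G_8(x_0x_1x_3)$, then $G$ is not relatively hyperbolic.
\item[(b)] If $G$ is isomorphic to $G_{21}(x_0x_1x_5)$, $G_{24}(x_0x_1x_5)$ or $G_{24}(x_0x_1x_{11})$, then $G\cong\Z*\Z*L$, where $L$ has index $3$ in the corresponding group of~(a). So $G$ is hyperbolic relative to $L$, but it is not hyperbolic relative to virtually abelian subgroups.
\item[(c)] If $G\cong G_n(x_0x_1x_{n/2-1})$, where $n\geq 10$ is even and $n\neq 12,18,24$, then $G$ is hyperbolic relative to one proper subgroup. This subgroup is $\Z^2$ if $4\mid n$, and is the Klein bottle group otherwise.
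\end{itemize}
In all other cases $G$ is hyperbolic.
\end{maintheorem}

\begin{maintheorem}\label{thm:nonpositive}
Let $n\geq 2$, $0\leq m,k<n$, $(n,m,k)=1$, and suppose that $G=G_n(x_0x_mx_k^{-1})$ is not isomorphic to $H(9,4)$ or $H(9,7)$.
\begin{itemize}
\item[(a)] If $G$ is isomorphic to $S(2,n)$ with $n\geq 6$, or to $F(2,6)$, $H(7,3)$, $H(8,4)$ or $H(8,6)$, then $G$ is not relatively hyperbolic.
\item[(b)] If $G$ is isomorphic to $H(n,n/2+2)$ with $n\geq 10$ even, or to $H(12,5)$, then $G$ is hyperbolic relative to finitely many proper subgroups, each a flat surface group.
\end{itemize}
In all other cases $G$ is hyperbolic.
\end{maintheorem}

If the parameters have greatest common divisor $d>1$, then the group is a free product of $d$ copies of the group obtained by dividing them by $d$, so nothing is lost by assuming $d=1$. The presentations of $H(9,4)$ and $H(9,7)$ are not T(6), and so the classification in~\cite{CWT6} is refined with no case left over.

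\begin{maincorollary}\label{cor:T6}
Suppose $P_n(w)$ satisfies T(6). Then $G_n(w)$ is hyperbolic relative to a (possibly empty) collection of flat surface groups if and only if it is not a free product of one or more copies of $H(8,6)$ or of $G_j(x_0x_1x_5)$, where $j\in\{7,8,21,24\}$.
\end{maincorollary}

A group is \emph{SQ-universal} if every countable group embeds in one of its quotients. Mohamed and Williams~\cite[Question~3.9]{MW} asked whether $G_n(x_0x_1x_{n/2-1})$, for $n\geq 8$ with $(n,6)=2$, is SQ-universal, and whether it contains a non-abelian free subgroup. The SQ-universality of $H(10,7)$ was left open in~\cite{CWFib}. Our theorems give a positive answer in each case, and yield the following alternative.

\begin{maincorollary}\label{cor:SQ}
Let $w$ have length three, and suppose that $G_n(w)$ is not isomorphic to $G_7(x_0x_1x_5)$, $H(9,4)$ or $H(9,7)$. Then $G_n(w)$ is virtually solvable or SQ-universal.
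\end{maincorollary}

The group $G_7(x_0x_1x_5)$ is a genuine exception: it contains a non-abelian free subgroup and is not SQ-universal~\cite[Example~3.8]{MW}. In particular the Tits alternative holds for all the groups $G_n(x_0x_kx_l)$. We have not been able to decide $H(9,4)$ and $H(9,7)$; to our knowledge it is still unknown whether they are infinite.

Like those of~\cite{CWT6}, our arguments assign angles to the corners of van Kampen diagrams. The additional ingredient is a closed surface that accounts for all the large flat regions of a diagram. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:positive}, and Theorem~\ref{thm:nonpositive} and the corollaries in Section~\ref{sec:nonpositive}.

\section{The positive case}\label{sec:positive}

We begin with terminology that serves for both cases. Let $P=P_n(w)$, where $w$ has length three and involves three different generators, and no relator is a cyclic permutation of another or of its inverse. Then each generator occurs in three relators. The \emph{star graph} $\Gamma$ is the link of the vertex of the presentation complex. Its vertices $x_i$ and $x_i^{-1}$ stand for the terminal and initial ends of the edge $x_i$, and it has an edge for each corner of each relator. The corners following the first, second and third letters have \emph{types} $X,Y,Z$, respectively.

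By a \emph{disc diagram} we mean a reduced van Kampen diagram over $P$ (see~\cite[Chapter~V]{LS}) that is homeomorphic to a disc. The corners at a vertex $v$ of such a diagram trace a reduced path in $\Gamma$, the \emph{link} of $v$, whose length we denote by $d(v)$. If $v$ is interior, its link is closed and cyclically reduced. Suppose that real numbers with sum $180$, called \emph{angles}, are assigned to $X,Y,Z$. The \emph{weight} of a path in $\Gamma$ is the sum of its angles. The \emph{curvature} $\kappa(v)$ is $360$ minus the weight of the link if $v$ is interior, and $180$ minus that weight otherwise. The Gauss--Bonnet Theorem~\cite[Section~4]{McW}, which allows angles of either sign, gives
\begin{equation}\label{eq:GB}
\sum_v\kappa(v)=360.
\end{equation}

A \emph{flat surface over $P$} is a closed surface $\Sigma$, not necessarily connected, obtained by gluing triangles labelled by relators in a way that respects labels and directions, such that:
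\begin{itemize}
\item[(F1)] the links $C_v$ of the vertices $v$ of $\Sigma$ are pairwise distinct embedded $6$-cycles in $\Gamma$;
\item[(F2)] an edge of $\Sigma$ is determined by its label and the pair of relators adjacent to it;
\item[(F3)] if $u\neq v$ then $C_u\cap C_v$ is empty, a single edge, or two edges of type~$Y$.
\end{itemize}
By (F1) each component has Euler characteristic zero, so it is a torus or a Klein bottle. Given $\Sigma$, a \emph{detour} is a non-empty reduced path in $\Gamma$ that has both ends on some $C_v$ and whose first and last edges are not in $C_v$. A vertex of a diagram is \emph{flat} if it is interior and its link is some $C_v$. A face is \emph{flat} if all its vertices are.

We say that $\Sigma$ is \emph{isolated} if there is a constant $K$ with the following property.
\begin{itemize}
\item[(I)] Let $\Delta$ be a disc diagram, and let $S$ be a set of boundary vertices such that the link of every boundary vertex outside $S$ is a detour. Then $|S|\geq 3$, and $\Delta$ has at most $K|S|$ non-flat faces.
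\end{itemize}

In Section~\ref{sec:poscycles} we construct a flat surface over $P_n(x_0x_1x_{n/2-1})$. Section~\ref{sec:posexceptions} treats the six exceptional groups. In Section~\ref{sec:posdiagrams} we show that the surface is isolated, and in Section~\ref{sec:criterion} that this implies relative hyperbolicity.

\subsection{Short cycles in the star graph of $P_n(x_0x_1x_{n/2-1})$}\label{sec:poscycles}

Here and in Section~\ref{sec:posdiagrams} let $n=2h$, $P=P_n(x_0x_1x_{h-1})$ and $r=h/(h,3)$. We assume $r\geq 5$, which is precisely the condition on $n$ in Theorem~\ref{thm:positive}(c).

The edges of $\Gamma$ are $x_i\ed{X}x_{i+1}^{-1}$, $x_i\ed{Y}x_{i+h-2}^{-1}$ and $x_i\ed{Z}x_{i+h+1}^{-1}$. Those of types $X$ and $Z$ form disjoint squares
\[Q_i:\quad x_i\ed{X}x_{i+1}^{-1}\ed{Z}x_{i+h}\ed{X}x_{i+h+1}^{-1}\ed{Z}x_i\qquad(i\bmod h).\]
Two $Y$-edges join the two positive vertices of $Q_i$ to the two negative vertices of $Q_{i-3}$. Thus each component of $\Gamma$ is a ring of $r$ squares. For a path in $\Gamma$, let $q$ be its number of $Y$-edges and $p$ its number of other edges. The $Y$-edges are pairwise disjoint, so $q\leq p+1$ for a reduced path. For $i$ mod~$n$ let $C_i$ be the cycle
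\[x_i\ed{X}x_{i+1}^{-1}\ed{Z}x_{i+h}\ed{Y}x_{i-2}^{-1}\ed{Z}x_{i+h-3}\ed{X}x_{i+h-2}^{-1}\ed{Y}x_i.\]

\begin{lemma}\label{lem:poscycles}
A non-empty cyclically reduced closed path in $\Gamma$ satisfies one of the following:
\[\text{(i) } q=0,\ p\geq 4;\qquad \text{(ii) } p\geq q\geq 5;\qquad \text{(iii) } q\geq 2,\ p\geq q+2.\]
If $(p,q)=(4,2)$, then the path is one of the $C_i$ or has type $(XYZ)^2$.
\end{lemma}

\begin{proof}
If $q=0$ the path goes round a square. Otherwise the $Y$-edges divide it into $q$ non-empty runs, each inside a square. A run of odd length preserves the direction of travel round the ring, and a run of even length reverses it. If there is no reversal then $r\mid q$, which gives~(ii). Otherwise there are at least two reversals, which gives~(iii).

If $(p,q)=(4,2)$, the path consists of the two $Y$-edges between some $Q_i$ and $Q_{i-3}$, together with half of each of these squares. The four possibilities are $C_i$, $C_{i+h}$ and two cycles of type $(XYZ)^2$.
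\end{proof}

Take directed edges $a_i,b_i,c_i$ labelled $x_i$, and let $\Sigma$ be the closed surface obtained by identifying equally named sides of the $2n$ triangles
\[f_i=a_ia_{i+1}c_{i+h-1},\qquad f_i'=b_ic_{i+1}b_{i+h-1}\qquad(i\bmod n).\]

\begin{lemma}\label{lem:possurface}
The surface $\Sigma$ is a connected flat surface over $P$ with $n$ vertices, whose links are the $C_i$. It is a torus if $4\mid n$, and a Klein bottle otherwise.
\end{lemma}

\begin{proof}
Let $v_i$ be the terminal vertex of $a_i$. Going round $v_i$ we meet
\[a_i,\quad a_{i+1},\quad c_{i+h},\quad b_{i-2},\quad b_{i+h-3},\quad c_{i+h-2},\]
directed alternately inwards and outwards. So the link of $v_i$ is $C_i$, and these links account for all $6n$ corners. The edge $a_{i+1}$ joins $v_i$ to $v_{i+1}$, so $\Sigma$ is connected. The edges $a_i,b_i,c_i$ occupy the positions $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ in their adjacent relators, which gives (F2).

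The cycle $C_i$ lies in $Q_i$, $Q_{i-3}$ and the $Y$-edges between them. It meets $C_{i+h}$ in those two $Y$-edges. If $j\equiv i-3$ mod~$h$, then $C_i$ and $C_j$ can meet only in $Q_{i-3}$. There $C_i$ uses the two edges at a positive vertex and $C_j$ the two edges at a negative vertex, so they meet in a single edge. The case $j\equiv i+3$ is symmetric, and the remaining $C_j$ are disjoint from $C_i$. This gives (F1) and (F3).

As the relators are positive, an orientation of $\Sigma$ amounts to a choice of signs for the triangles in which neighbours have opposite signs. The neighbouring pairs are $\{f_i,f_{i+1}\}$, $\{f_i,f'_{i+h-2}\}$ and $\{f_i',f'_{i+h-1}\}$. The first two kinds force the signs of the $f_i$, and of the $f_i'$, to alternate with $i$. The third kind is compatible with this exactly when $h$ is even.
\end{proof}

\begin{lemma}\label{lem:posdetours}
A detour has $(p,q)=(2,0)$ or $p\geq 3$.
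\end{lemma}

\begin{proof}
A detour from $C_i$ either meets $C_i$ only in its ends, or contains two non-overlapping detours that do so. It is therefore enough to treat the first kind. If $q=0$, the detour passes through the vertex of $Q_i$ or of $Q_{i-3}$ that is missing from $C_i$, and $p=2$.

Suppose $q>0$. Removing the $Y$-edges of $C_i$ cuts the ring into a chain whose end squares are $Q_i$ and $Q_{i-3}$. If the detour joins these two squares, it crosses the other $r-2\geq 3$ squares, so $p\geq 3$. Otherwise it returns to the square in which it began, so it contains a reversal. If $p\leq 2$ it must then have type $YXZY$ or $YZXY$. Its ends would be the two vertices of that square that are not on the $Y$-edges of $C_i$. Only one of these lies on $C_i$, a contradiction.
\end{proof}

\subsection{The exceptional groups $G_n(x_0x_kx_l)$}\label{sec:posexceptions}

We use the following facts about a finitely generated relatively hyperbolic group $G$. We write $u^g=g^{-1}ug$.
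\begin{itemize}
\item[(R1)] An element $u$ of infinite order whose centraliser is not virtually cyclic lies in a unique conjugate $M(u)$ of a peripheral subgroup. If $M(u)^g\cap M(u)$ is infinite, then $g\in M(u)$. (These results are due to Osin; see~\cite[Lemmas~3.1 and~4.2]{AMO}.) In particular, $M(u)$ contains all roots and the centraliser of each of its elements of infinite order.
\item[(R2)] The group $G$ is virtually cyclic or SQ-universal~\cite[Corollary~1.2]{AMO}.
\item[(R3)] An undistorted finitely generated subgroup of $G$ is hyperbolic relative to subgroups of conjugates of the peripheral subgroups~\cite[Theorem~1.8]{DS}. A group quasi-isometric to $G$ is relatively hyperbolic~\cite{Drutu}.
\end{itemize}

If $P$ satisfies T(6), then its Cayley complex, built from equilateral triangles, is CAT(0)~\cite[Chapter~II.5]{BH}. An edge path is then a geodesic provided that, at each of its intermediate vertices, its two directions are at distance at least $3$ in $\Gamma$.

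\begin{lemma}\label{lem:G8}
The group $G_8(x_0x_1x_5)$ is not relatively hyperbolic.
\end{lemma}

\begin{proof}
Write $i$ for $x_i$, so that the relators are $015$, $126$, $237$, $340$, $451$, $562$, $673$, $704$. In each of
\[72=40,\quad 62=01,\quad 12=73,\quad 56=61,\quad 26=50,\quad 36=23\]
both sides are inverse to the same generator. These relations are equivalent, respectively, to
\[247=364,\quad 245=120,\quad 240=457,\quad 645=146,\quad 647=375,\quad 640=402,\]
as one sees on replacing the last two letters on the left, and the first two on the right, by inverses of generators. Put $U_i=x_{i+2}x_{i+4}x_{i+6}x_i$ and $V_i=x_{i+6}x_{i+4}x_{i+2}x_i$. Combining each of the last six relations with its shift by $4$ gives
\begin{align*}
U_i^{x_{i+3}}&=V_i,& U_i^{x_{i+1}}&=V_{i+4},& U_i^{x_{i+4}}&=U_{i+3},\\
V_i^{x_{i+1}}&=U_{i+2},& V_i^{x_{i+3}}&=V_{i+1},& V_i^{x_{i+4}}&=U_{i+6}.
\end{align*}
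Conjugating alternately by $x_3$ and $x_1$ therefore takes
\[U_0\to V_0\to U_2\to V_6\to V_7\to U_5\to U_0.\]
So $g_i=x_{i+3}x_{i+1}$ conjugates $U_i$ to $U_{i+2}$, and $g_i^3$ commutes with $U_i$.

The presentation is T(6). Its star graph is bipartite, and $x_i$ is adjacent to $x_j^{-1}$ only for $j-i\in\{1,3,4\}$. Hence the powers of $U_i$ and of $g_i$ label geodesics. These leave the identity in different directions, so $U_i$ and $g_i^3$ generate a copy of $\Z^2$.

Suppose the group is relatively hyperbolic. By (R1), $M(U_i)$ contains $g_i^3$ and hence $g_i$, so $M(U_{i+2})=M(U_i)$. Since also $U_i^{x_{i+2}}=U_{i+2}$, we get $x_{i+2}\in M(U_i)$. Thus $M(U_0)$ contains $x_0,x_2,x_4,x_6$. These generate the group because $x_i=(x_{i+1}x_{i+5})^{-1}$. This is a contradiction, as peripheral subgroups are proper.
\end{proof}

\begin{lemma}\label{lem:G7G8}
The groups $G_7(x_0x_1x_5)$ and $G_8(x_0x_1x_3)$ are not relatively hyperbolic.
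\end{lemma}

\begin{proof}
The first is neither virtually cyclic nor SQ-universal~\cite[Example~3.8]{MW}, so (R2) applies. The second contains $F_4\times F_4$ with index~$9$ (see~\cite[Example~3.10]{MW}). If it were relatively hyperbolic and $u\neq 1$ lay in one factor, then by (R1) $M(u)$ would contain the other factor, and hence both. It would thus have finite index, and so be the whole group, again by (R1).
\end{proof}

\begin{lemma}\label{lem:split}
Let $(j,l)$ be $(7,5)$, $(8,5)$ or $(8,11)$. Then $G_{3j}(x_0x_1x_l)\cong\Z*\Z*L$, where $L$ has index $3$ in $G_j(x_0x_1x_l)$.
\end{lemma}

\begin{proof}
Let $L$ be the kernel of the map $G_j(x_0x_1x_l)\to\Z_3$ sending each $x_i$ to~$1$. The corresponding cover of the presentation complex has three vertices, edges $(i,s)\in\Z_j\times\Z_3$, and faces $(i,s)(i+1,s+1)(i+l,s+2)$. We have $\Z_j\times\Z_3\cong\Z_{3j}$ and $l\equiv 2$ mod~$3$, so identifying the three vertices produces the presentation complex of $P_{3j}(x_0x_1x_l)$.
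\end{proof}

\begin{lemma}\label{lem:factor}
Let $G_0$ be a finitely generated group that contains $F_2$ and is not relatively hyperbolic. If a finitely generated group $G$ has a free factor $L$ isomorphic to a finite index subgroup of $G_0$, then $G$ is not hyperbolic relative to virtually abelian subgroups.
\end{lemma}

\begin{proof}
Free factors are undistorted. So otherwise, by (R3), $L$ would be hyperbolic relative to virtually abelian subgroups, and these are proper because $L$ contains $F_2$. By (R3) again, $G_0$ would be relatively hyperbolic.
\end{proof}

\subsection{Analysis of van Kampen diagrams over $P_n(x_0x_1x_{n/2-1})$}\label{sec:posdiagrams}

We return to the notation of Section~\ref{sec:poscycles}. Because $\Gamma$ contains squares, negative curvature can only be obtained by giving the $Y$-corners a negative angle.

\begin{lemma}\label{lem:posisolated}
The surface $\Sigma$ of Lemma~\ref{lem:possurface} is isolated.
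\end{lemma}

\begin{proof}
Let $\Delta$ and $S$ be as in (I). First give $X,Y,Z$ the angles $90,0,90$. By Lemmas~\ref{lem:poscycles} and~\ref{lem:posdetours}, vertices outside $S$ have $\kappa\leq 0$, while those in $S$ have $\kappa\leq 180$. Suppose $|S|\leq 2$. Then~\eqref{eq:GB} forces $|S|=2$, the link of each vertex of $S$ to be a single $Y$-edge, and every other boundary vertex to have $(p,q)=(2,0)$. Let $f$ be the face at a vertex of $S$. Its other two vertices lie on the boundary, and are not in $S$ as they have corners of types $X$ and $Z$. So the edge joining them is shared with a second face, which has no $Y$-corner at either end of that edge. The edge is then the first letter of the relator of both faces, and the faces cancel. This contradiction shows that $|S|\geq 3$.

Now give $X,Y,Z$ the angles $100,-20,100$. Call a vertex \emph{regular} if it is interior with $(p,q)=(4,2)$. Regular vertices have $\kappa=0$. By Lemma~\ref{lem:poscycles}, the weight $\omega=100p-20q$ at any other interior vertex $v$ satisfies $\omega\geq 400$ and $\omega\geq 40d(v)$. Hence
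\[\kappa(v)=360-\omega\leq-\omega/10\leq-4d(v).\]
At a boundary vertex $q\leq p+1$, so
\[\kappa(v)+4d(v)=180-96p+24q\leq 204-72p.\]
The left side is thus at most $204$, and by Lemma~\ref{lem:posdetours} it is negative if $v\notin S$. Let $J$ be the sum of $d(v)$ over the vertices that are not regular. Then~\eqref{eq:GB} gives $360\leq 204|S|-4J$, so $J\leq 51|S|$. At most $J$ faces have a vertex that is not regular.

It remains to count the regular vertices of type $(XYZ)^2$, for which we use a variant of~\cite[Lemma~2.12]{CWT6}. Let $f$ be a face whose vertices are all regular. Identify $X,Y,Z$ with $0,1,2\in\Z_3$, so that each edge of a face runs from a corner of some type $t$ to one of type $t+1$. For each edge of $f$, the corner type in the neighbouring face minus that in $f$ is therefore the same at both ends of the edge. This difference is $\pm1$, since $\Delta$ is reduced. Two edges of $f$ give the same difference, so some corner of $f$ lies between two corners of equal type. This never happens in a cycle of type $(XYZ)^2$, and in $C_i$ it happens only at the $Y$-edges. So the $Y$-corner of $f$ is at a flat vertex.

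Consequently, both $Y$-corners at a vertex of type $(XYZ)^2$ belong to faces having a vertex that is not regular. Each face has one $Y$-corner, so there are at most $J/2$ vertices of type $(XYZ)^2$, and they lie on at most $3J$ faces. The number of non-flat faces is therefore at most $4J\leq 204|S|$.
\end{proof}

\subsection{A relative isoperimetric inequality}\label{sec:criterion}

In this section $P$ is any presentation as at the start of Section~\ref{sec:positive}, $G$ is the group it defines, and $\Sigma$ is an isolated flat surface over $P$ with constant $K$.

A \emph{polygon} is a cyclic sequence of $N\geq 1$ \emph{sides}, each of which is either a letter $x_i^{\pm1}$ or an edge path in $\Sigma$, such that the product of their labels is trivial in $G$. We allow the paths to vary by homotopies in $\Sigma$ that fix their ends. Among all such choices, and all van Kampen diagrams whose boundary label is the resulting (possibly unreduced) word, choose a diagram $D$ with the fewest faces and, subject to that, the shortest boundary. We call $D$ \emph{minimal}. It is reduced, and each side that is a path provides a lift to $\Sigma$ of part of its boundary.

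The diagram $D$ is a tree-like union of maximal disc subdiagrams, which we call its \emph{discs}, and of edges lying on no face. A vertex is \emph{marked} if a side ends there, so there are at most $N$ marked vertices. A vertex is \emph{special} if it is marked, or lies on a disc and meets an edge outside that disc, or lies on no disc and has degree other than~$2$. The special vertices divide the edges lying on no face into arcs, which we call \emph{bridges}.

\begin{lemma}\label{lem:tree}
Suppose that the minimal diagram $D$ is not a single vertex. Then $N\geq 2$, and $D$ has at most $3KN$ non-flat faces and at most $5N$ bridges. Removing the interior of a bridge leaves two components, each containing a marked vertex.
\end{lemma}

\begin{proof}
Let $u$ be a boundary vertex of a disc that is not special. The boundary of $D$ passes through $u$ once, in the interior of a side, and this side lifts $u$ to a vertex $v$ of $\Sigma$. The link of $u$ has both ends on $C_v$. Suppose its first or last edge lies in $C_v$. Then some boundary edge $e$ lies on a face $f$ whose relator also labels a triangle of $\Sigma$ at the lift of $e$. We can push the side across this triangle and delete $e$ and $f$ from $D$, contrary to minimality. So the link of $u$ is a detour, and (I) applies to each disc, with $S$ its set of special vertices.

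Form a tree $T$ whose nodes are the discs and the special vertices. Its edges are the bridges, together with an edge from each disc to each of its special vertices. By (I), discs have degree at least $3$ in $T$. An unmarked special vertex on a disc has degree at least $2$. At an unmarked vertex of degree $1$ in $D$ a side would backtrack. By (F1) so would its lift, contrary to minimality. Hence every leaf of $T$ is a marked vertex. This proves that $N\geq 2$, and also the last assertion.

In a tree with at most $N$ leaves there are at most $N$ nodes of degree at least $3$, and their degrees sum to at most $3N$. So the numbers $|S|$, taken over all discs, sum to at most $3N$, and there are at most $3KN$ non-flat faces. An unmarked node of degree $2$ is a special vertex of a disc, so there are at most $3N$ of these. Thus $T$ has at most $5N$ nodes, and hence at most $5N$ edges.
\end{proof}

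\begin{proposition}\label{prop:criterion}
The fundamental group of each component of $\Sigma$ embeds in $G$, and $G$ is hyperbolic relative to the images $H_1,\ldots,H_t$. If every component has more than one vertex, these subgroups are proper.
\end{proposition}

\begin{proof}
Choose a base vertex in each component, so that $H_\lambda$ consists of the elements represented by labels of loops at the $\lambda$th base vertex. A path in $\Sigma$ whose label is trivial in $G$ is a polygon with $N=1$. By Lemma~\ref{lem:tree} it is homotopic to a constant path. This proves injectivity. It also shows that the label of a path from the $\lambda$th base vertex to a different vertex is not in $H_\lambda$, which proves the last assertion.

For each vertex $v$ of $\Sigma$ let $T_v$ be the label of a path to $v$ from the base vertex of its component, taken to be empty if $v$ is that base vertex. For an edge $e$ from $u$ to $v$ with label $x$, the word $T_uxT_v^{-1}$ represents an element $g_e$ of the relevant $H_\lambda$, and these elements generate the $H_\lambda$. So $G$ is the quotient of $F=F_n*H_1*\cdots*H_t$ by the relators of $P$ and the finitely many relators $T_uxT_v^{-1}g_e^{-1}$. For a word that is trivial in $G$, let its \emph{area} be the least number of conjugates of these relators and their inverses whose product equals it in $F$. Using one relator for each edge, we obtain:
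\begin{itemize}
\item[($*$)] The label of a closed path of length $\ell$ at $v$ in $\Sigma$ can be changed to $T_v^{-1}gT_v$, with $g\in H_\lambda$, using $\ell$ relators. If the label is trivial in $G$, its area is at most $\ell$.
\end{itemize}

Let $W$ be a word of length $N$ in the $x_i^{\pm1}$ and the non-trivial elements of the $H_\lambda$, and suppose $W$ is trivial in $G$. By Osin's definition of relative hyperbolicity~\cite{Osin}, it suffices to show that $W$ has area at most $(15K+20)N$. We use induction on $N$.

Suppose a cyclic permutation of $W$ has the form $gVg'V'$, where $g,g'$ are letters from the same $H_\lambda$ and $V$ represents an element $z\in H_\lambda$. In $F$ this word equals $g(Vz^{-1})g^{-1}\cdot(gzg')V'$. The words $Vz^{-1}$ and $(gzg')V'$ are trivial in $G$, are shorter than $W$, and have total length at most $N$, so induction applies. We may therefore assume that $W$ has no such decomposition.

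Represent each letter from an $H_\lambda$ by a loop at its base vertex. This gives a polygon with $N$ sides. Let $D$ be a minimal diagram for it, with boundary label $W'$.

\emph{Every bridge has length at most $2$.} Suppose $\alpha$ is a longer bridge. The boundary of $D$ traverses $\alpha$ twice, each time within a side that is a loop in $\Sigma$. These sides $\gamma,\gamma'$ are different, by the last assertion of Lemma~\ref{lem:tree}. We thus have two lifts of $\alpha$.

Suppose the lifts agree at some vertex of $\alpha$, and cut the loops there as $\gamma=\gamma_1\gamma_2$ and $\gamma'=\gamma_1'\gamma_2'$. Then $\gamma$ and $\gamma'$ lie in the same component, and the subword $V$ of $W$ between them is inverse in $G$ to the label of the loop $\gamma_1'\gamma_2$. We have excluded this. So the lifts differ at every vertex.

At an intermediate vertex of $\alpha$, with lifts $u\neq v$, both directions of $\alpha$ lie in $C_u\cap C_v$. If these directions were equal, or were joined by an edge of $C_u\cap C_v$, we could shorten $\alpha$ and both its lifts, by cancelling two edges or by replacing two sides of a triangle by the third. So (F3) shows that $C_u\cap C_v$ consists of two $Y$-edges. Now take an edge $e$ of $\alpha$ both of whose ends are intermediate vertices. Its two lifts are different, so by (F2) only one relator is adjacent to both. That relator has a $Y$-corner at each end of $e$, which is impossible. This proves the claim.

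Faces with a boundary edge are not flat, so Lemma~\ref{lem:tree} now shows that $W'$ has length at most $9KN+20N$. By ($*$), we can pass from $W$ to $W'$ using at most this many relators.

\emph{The word $W'$ has area at most $6KN$.} Let $\Theta$ be the subgraph of $D$ spanned by the flat vertices. Send each flat vertex to the vertex of $\Sigma$ with the same link. An edge at a flat vertex then corresponds to an edge of $\Sigma$ with the same label and the same adjacent relators. By (F2), the two ends of an edge of $\Theta$ give the same edge of $\Sigma$. So $\Theta$ maps to $\Sigma$ preserving labels, and by ($*$) the label of a cycle in $\Theta$ has area at most its length.

Consider the maximal regions of $D$ bounded by simple cycles of $\Theta$. They contain all the flat faces. If two regions bounded by such cycles overlap or share an edge, the outer boundary of their union is again such a cycle. Hence the maximal regions have disjoint interiors, and each of their boundary edges has a non-flat face on its outer side. A non-flat face has at most one edge in $\Theta$, so the total perimeter of the maximal regions is at most $3KN$. Regard each maximal region as a single face. At most $3KN$ other faces remain, so $W'$ has area at most $6KN$.

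Adding the two estimates shows that $W$ has area at most $(15K+20)N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

Part (a) is Lemmas~\ref{lem:G8} and~\ref{lem:G7G8}. The three groups in (a) contain $F_2$ (see~\cite[Corollary~3.2 and Example~3.10]{MW}), so (b) follows from Lemmas~\ref{lem:split} and~\ref{lem:factor}. Part (c) follows from Lemmas~\ref{lem:possurface} and~\ref{lem:posisolated} and Proposition~\ref{prop:criterion}. The remaining groups are hyperbolic by Theorem~\ref{thm:known}(a).

\section{The non-positive case}\label{sec:nonpositive}

In Sections~\ref{sec:nonposcycles} and~\ref{sec:nonposdiagrams} we find an isolated flat surface for $H(n,n/2+2)$. It is a compact form of the flat plane constructed in~\cite[Lemma~3.6]{CWT6}, and the argument includes the case $n=10$, where the presentation is not T(6). Section~\ref{sec:nonposexceptions} treats the groups that are not relatively hyperbolic, and Section~\ref{sec:H125} treats $H(12,5)$.

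\subsection{Short cycles in the star graph of $P_n(x_0x_{n/2+2}x_1^{-1})$}\label{sec:nonposcycles}

Let $n=2h\geq 10$ and $P=P_n(x_0x_{h+2}x_1^{-1})$. Write $y_i$ for the vertex $x_{i+h+2}^{-1}$ of $\Gamma$. The edges of $\Gamma$ are then $x_i\ed{X}y_i$, $x_i\ed{Y}x_{i+h-1}$ and $y_i\ed{Z}y_{i+1}$. For $i$ mod~$n$, let $C_i$ now denote the cycle
\[x_{i+1}\ed{Y}x_{i+h}\ed{Y}x_{i-1}\ed{X}y_{i-1}\ed{Z}y_i\ed{Z}y_{i+1}\ed{X}x_{i+1}.\]
Give $X,Y,Z$ the angles $30,90,60$, so that $C_i$ has weight $360$.

\begin{lemma}\label{lem:nonposcycles}
Every non-empty cyclically reduced closed path in $\Gamma$, other than the $C_i$, has weight at least $390$.
\end{lemma}

\begin{proof}
The path has an even number of $X$-edges. If it has none, it has type $Y^a$ with $h\mid a$ or $Z^b$ with $n\mid b$, and its weight is at least $450$. If it has four or more, they are separated alternately by runs of $Y$-edges and of $Z$-edges, and its weight is at least $420$.

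Otherwise it has type $XY^aXZ^b$ and weight $60+90a+60b$, where $a,b\geq 1$ and $a(h-1)\equiv\pm b$ mod~$n$. If $a=1$ then $b\geq h-1\geq 4$. If $b=1$ then $a\neq 1$ and $a\equiv\pm1$ mod~$h$, so $a\geq 4$. Hence the weight is at least $390$ unless $a=b=2$, and in that case the path is some $C_i$.
\end{proof}

Take directed edges $a_i,b_i,c_i$ labelled $x_i$, and glue a closed surface $\Sigma$ from the triangles
\[b_ia_{i+h+2}c_{i+1}^{-1},\qquad a_ic_{i+h+2}b_{i+1}^{-1}\qquad(i\bmod n).\]

\begin{lemma}\label{lem:nonpossurface}
The surface $\Sigma$ is a flat surface over $P$ with links $C_i$, and each component has more than one vertex. Two distinct links are disjoint or meet in a single edge.
\end{lemma}

\begin{proof}
Let $v_i$ be the terminal vertex of $a_{i+1}$. Going round $v_i$ we meet the terminal ends of $a_{i+1},c_{i+h},b_{i-1}$, followed by the initial ends of $a_{i+h+1},b_{i+h+2},c_{i+h+3}$. So the link of $v_i$ is $C_i$, these links account for all the corners, and $a_{i+h+1}$ joins $v_i$ to $v_{i+h}$. Condition (F2) holds as in Lemma~\ref{lem:possurface}. For $i\neq j$, the cycles $C_i$ and $C_j$ have a common vertex only if $j-i$ is $\pm1$, $\pm2$ or $h\pm1$. These six residues are distinct, and the intersection is a single edge of type $Z$, $X$ or $Y$, respectively.
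\end{proof}

\subsection{The exceptional groups $G_n(x_0x_mx_k^{-1})$}\label{sec:nonposexceptions}

\begin{lemma}\label{lem:H86}
The group $H(8,6)$ is not relatively hyperbolic.
\end{lemma}

\begin{proof}
The relations $x_ix_{i+6}=x_{i+1}$ give $x_0=x_1x_6^{-1}=x_7x_5=x_2^{-1}x_3$, so
\[x_0^3x_1=x_1(x_6^{-1}x_7)(x_5x_2^{-1})(x_3x_1)=x_1x_4^3.\]
Together with its shifts, this shows that $W_i=x_{i+1}x_{i+5}$ commutes with $x_i^3$. Moreover
\[W_0x_0=(x_0x_6)(x_4x_2)x_0=x_0(x_6x_4)(x_2x_0)=x_0x_7x_3=x_0W_6.\]
The presentation is T(6), and in its star graph $x_j^{-1}$ is within distance $2$ of $x_i$ only if $j-i\in\{1,3,5,6,7\}$. So the powers of $x_i$ and of $W_i$ label geodesics. As in Lemma~\ref{lem:G8}, $x_i^3$ and $W_i$ generate a copy of $\Z^2$.

Suppose the group is relatively hyperbolic. By (R1), $M(x_i)$ contains $W_i$, and hence $W_i^{x_i}=W_{i+6}$. So $M(x_i)=M(x_{i+6})$. Thus $M(x_0)$ contains $x_0,x_2,x_4,x_6$, which generate the group, a contradiction.
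\end{proof}

\begin{lemma}\label{lem:others}
The groups $H(8,4)$, $F(2,6)$, $H(7,3)$ and $S(2,n)$, for $n\geq 6$, are not relatively hyperbolic.
\end{lemma}

\begin{proof}
We have $H(8,4)\cong G_8(x_0x_1x_5)$ by~\cite[Section~2.2]{CWT6}, so Lemma~\ref{lem:G8} applies. The structure of the other groups is recorded in~\cite[Section~2]{CWFib}. The groups $F(2,6)$ and $H(7,3)$ are virtually $\Z^3$ and virtually $\Z^8$. The group $S(2,n)$ is the fundamental group of a closed $3$-manifold with geometry $\mathrm{Nil}$ or $\widetilde{SL}(2,\mathbb{R})$. This manifold is Seifert fibred, and a regular fibre generates an infinite cyclic normal subgroup. So each of these groups has a non-trivial free abelian normal subgroup $A$ whose centraliser is not virtually cyclic. If the group were relatively hyperbolic and $1\neq u\in A$, then by (R1) $M(u)$ would contain $A$, and hence be the whole group.
\end{proof}

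\subsection{Analysis of van Kampen diagrams over $P_n(x_0x_{n/2+2}x_1^{-1})$}\label{sec:nonposdiagrams}

\begin{lemma}\label{lem:nonposisolated}
The surface $\Sigma$ of Lemma~\ref{lem:nonpossurface} is isolated.
\end{lemma}

\begin{proof}
We keep the angles $30,90,60$, and first show that a detour from $C_i$ has weight at least $210$. If its ends coincide, it contains a cycle and so has weight at least $360$. Otherwise close it up with an arc of $C_i$ of weight at most $180$, which gives a cyclically reduced closed path. If this is some $C_j$, then the arc is a single edge by Lemma~\ref{lem:nonpossurface}, and the detour has weight at least $270$. If not, the detour has weight at least $390-180=210$ by Lemma~\ref{lem:nonposcycles}.

Let $\Delta$ and $S$ be as in (I). The link of any vertex $v$ has weight $\omega\geq 30d(v)$. If $v$ is interior and not flat, then $\omega\geq 390$, so $\kappa(v)\leq-\omega/13\leq-2d(v)$. If $v$ is a boundary vertex outside $S$, then $\omega\geq 210$, so $\kappa(v)\leq-\omega/7\leq-2d(v)$. If $v\in S$, then $\kappa(v)\leq 180-2d(v)$. Flat vertices have $\kappa=0$.

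Let $J>0$ be the sum of $d(v)$ over the non-flat vertices. Then~\eqref{eq:GB} gives $360\leq 180|S|-2J$. Hence $|S|\geq 3$, and there are at most $J\leq 90|S|$ non-flat faces.
\end{proof}

\subsection{The group $H(12,5)$}\label{sec:H125}

Here the star graph contains triangles, and we use a different complex. A \emph{triplane} consists of three Euclidean half-planes glued along their boundary lines. Wise's Flat Triplane Theorem (see~\cite{Hruska}) states that a proper, cocompact, piecewise Euclidean CAT(0) $2$-complex with no isometrically embedded triplane has isolated flats. By~\cite[Theorem~1.2.1]{HK}, a group acting properly and cocompactly on a CAT(0) space with isolated flats is hyperbolic relative to virtually abelian subgroups of rank at least~$2$.

\begin{lemma}\label{lem:H125}
The group $H(12,5)$ is hyperbolic relative to finitely many proper subgroups, each a flat surface group.
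\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the $2$-complex with vertices $v$ and $u_j$ ($j$ mod~$4$), edges $e_j$ from $v$ to $u_j$, edges $x_i$ ($i$ mod~$12$) from $v$ to $u_i$, and faces
\[x_ie_i^{-1}x_{i+5}x_{i+1}^{-1}\qquad(i\bmod 12).\]
Collapsing the maximal tree formed by the $e_j$ shows that $\pi_1(\mathcal{K})\cong H(12,5)$. Make each face a Euclidean rhombus with unit sides, with angles $\pi/3$ at $v$ and $2\pi/3$ at the $u_j$.

The link of $u_j$ is the complete graph on $e_j,x_j,x_{j+4},x_{j+8}$, with edges of length $2\pi/3$. The link of $v$ has edges of length $\pi/3$. It consists of the $12$-cycle $x_0,x_1,\ldots,x_{11}$ and the four vertices $e_j$, each joined to three equally spaced vertices of that cycle. A cycle through exactly one $e_j$ has at least $2+4$ edges, and a cycle through two or more has at least $4+2$. So no link has a cycle shorter than $2\pi$, and the universal cover of $\mathcal{K}$ is CAT(0).

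Suppose the universal cover contains a triplane. At each point of its branching line, the two directions of the line are joined in the link by three internally disjoint arcs of length $\pi$. They are therefore branch points of the link. So the line lies in the $1$-skeleton and passes through a lift of some $u_j$. But the length of an arc between two vertices of the link of $u_j$ is a multiple of $2\pi/3$, a contradiction.

Hence $H(12,5)$ is hyperbolic relative to virtually abelian subgroups of rank at least $2$. Since $\mathcal{K}$ is aspherical and $2$-dimensional, these are torsion-free of rank $2$, and so they are flat surface groups. They are proper because $\chi(\mathcal{K})=1\neq 0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:nonpositive} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:nonpositive}]
Part (a) is Lemmas~\ref{lem:H86} and~\ref{lem:others}. For $H(n,n/2+2)$, part (b) follows from Lemmas~\ref{lem:nonpossurface} and~\ref{lem:nonposisolated} and Proposition~\ref{prop:criterion}; for $H(12,5)$ it is Lemma~\ref{lem:H125}. The remaining groups are hyperbolic by Theorem~\ref{thm:known}(b).
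\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T6}]
By~\cite{CWT6}, if $G_n(w)$ is not hyperbolic then it is a free product of copies of one of the five groups in the statement, or of $H(j,j/2+2)$ for some even $j\geq 12$. In the latter case it is hyperbolic relative to the peripheral subgroups of its factors, which are flat surface groups by Theorem~\ref{thm:nonpositive}(b). In the former case, by Lemma~\ref{lem:split}, it has a free factor of index $1$ or $3$ in $G_7(x_0x_1x_5)$, $G_8(x_0x_1x_5)$ or $H(8,6)$. These groups contain $F_2$ (see~\cite{MW,CWFib}) and are not relatively hyperbolic, so Lemma~\ref{lem:factor} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SQ}]
By (R2) we may assume that $G_n(w)$ is not relatively hyperbolic. It is then not a free product of two non-trivial groups, so it is listed in Theorem~\ref{thm:positive}(a) or Theorem~\ref{thm:nonpositive}(a). The group $G_8(x_0x_1x_3)$ is SQ-universal by~\cite[Example~3.10]{MW}. As recorded in~\cite[Section~2]{CWFib}, so are $H(8,4)\cong G_8(x_0x_1x_5)$, $H(8,6)$ and $S(2,n)$ for $n\geq 7$, while $S(2,6)$, $F(2,6)$ and $H(7,3)$ are virtually solvable.
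\end{proof}

\end{document}
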